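\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\begin{center}
{\LARGE\bf Universal fluctuations and critical behaviour of\\[.2cm] preferential attachment models with fitness}\\[.6cm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{quote}\small
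{\slshape\bfseries Abstract.} In the Bianconi--Barab\'asi network a vertex attracts edges at a rate proportional to its degree times a random fitness. Its law of large numbers exhibits a transition from a fit-get-richer phase to a Bose-Einstein phase. We determine the fluctuations in the first phase and the behaviour at the transition, and show that neither depends on the details of the attachment rule. Suppose that the limiting normalisation $\theta$ lies in $(1,2)$; the upper bound is automatic if the mean outdegree is at least one. Then, for every bounded fitness distribution without an atom at its supremum, the normalisation, the bulk of the fitness distribution and the degree counts have $\theta$-stable fluctuations, all driven by a single random variable. In particular, the central limit theorem of classical preferential attachment fails. For fitness tails of index $\alpha>1$ we identify the critical window and its scaling function. If $\alpha>2$, the condensate appears abruptly, at a distance of order $\log\log n/\log n$ beyond the critical point.

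\medskip
{\slshape\bfseries Keywords.} Bianconi--Barab\'asi model, condensation, universality, stable law, critical window, renewal equation.

\medskip
{\slshape\bfseries 2020 Mathematics Subject Classification.} Primary 05C80. Secondary 60F05, 60G42, 60K05, 82C26.
\end{quote}

\section{Introduction}

Barab\'asi and Albert~\cite{BA} explained the heavy-tailed degrees of real networks by a growth rule under which newcomers favour vertices of high degree. Under this rule success is mainly a matter of age. Bianconi and Barab\'asi~\cite{BB} therefore multiplied the degree of each vertex by an independent fitness, and they predicted a phase transition. In the \emph{fit-get-richer phase} the edges are spread over all fitness values. In the \emph{Bose-Einstein phase} a positive fraction of them goes to vertices whose fitness approaches the largest possible value.

For the tree this picture was proved in~\cite{BCDR}. Dereich and Ortgiese~\cite{DO} then showed that it holds for a large class of attachment rules, specified only through first and second moments. Later work studied the largest degrees of the tree~\cite{DMM,MMS} and, for a variant with deterministic normalisation, the shape of the condensate~\cite{D}.

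The motivation of~\cite{DO} was the belief that microscopic details of the model are irrelevant, and their result confirms this for the law of large numbers. In statistical physics, however, universality is above all a statement about fluctuations and critical behaviour. To our knowledge neither has been determined for a continuous fitness distribution, even for the tree. The closest work is that of Godr\`eche and Luck~\cite{GL}, who estimate finite-size corrections and the extent of the critical region by a non-rigorous continuum approximation.

The aim of this article is to answer both questions for the class of models in~\cite{DO}. Write $\theta$ for the limit of the normalisation. We prove that for $1<\theta<2$ the fluctuations are \emph{stable with index $\theta$}, although the network may change only by a bounded amount in each step. Apart from the absence of an atom at its supremum, no regularity of the fitness distribution is needed. At the transition we find the width of the critical window and a scaling function of Mittag-Leffler type. For thin polynomial tails we show that the condensate does not form in this window at all, but later and abruptly.

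Without fitness the degree counts are asymptotically normal, see e.g.~\cite{RS,BaBe}. With finitely many fitness values the tree is covered by the limit theory of urns~\cite{J}. The extension to infinitely many colours in~\cite{JMV} treats balanced urns under a quasi-compactness assumption, and our model has neither property. The central limit theorem for general branching processes in~\cite{IKM} requires the Laplace transform of the reproduction measure to be finite below half the Malthusian parameter. Here this would mean $\theta>2$, which never holds for the tree. The source of our stable law is rather the one known from the Luria--Delbr\"uck problem~\cite{M}, where exponentially growing clones are founded at an exponentially growing rate. The clones correspond to the hubs of the network, for which Poisson limits were obtained in~\cite{DMM,MMS}, in the tree and under extreme value assumptions. The new difficulty is that a hub acts on all other vertices through the normalisation. Their reaction may cancel the effect of the hub to leading order, and may even reverse its sign.

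Our approach rests on the observation that, in a suitable random time, every model of the class obeys an \emph{exactly linear} equation with a self-adjoint operator. This replaces the continuous-time embedding of~\cite{AK}, which is not available for general attachment rules. Self-adjointness makes the relevant response functions log-convex, and log-convexity takes the place of regularity assumptions. Near the transition we reduce the network to a renewal equation. Such an equation was used for Kingman's deterministic model in~\cite{DM}. Its near-critical behaviour has counterparts for queues in heavy traffic~\cite{BC,OBG}, and an abrupt onset of condensation is known for the zero-range process in equilibrium~\cite{AGL}.

\section{Definitions and main results}

We work in the framework of~\cite{DO}. At time $n$ the network has vertices $1,\dots,n$ with fitnesses $F_1,\dots,F_n$. Vertex $n+1$ sends $\Delta Z_n(i)\in\{0,1,\dots\}$ edges to each vertex $i\le n$. The \emph{impact} $Z_n(i)$ is one plus the indegree of $i$ at time $n$, so that $Z_i(i)=1$ and $\Delta Z_n(i)=Z_{n+1}(i)-Z_n(i)$. Let $\sG_n$ be the history up to time $n$. The fitness $F_{n+1}$ has law $\mu$ and is independent of the $\sigma$-field generated by $\sG_n$ and $(\Delta Z_n(i))_{i\le n}$. For a parameter $\la>0$, the mean outdegree, the \emph{normalisation} is
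\[ \bar F_n=\frac1{\la n}\sum_{i=1}^nF_iZ_n(i). \]

\noindent{\bf Assumptions.} Throughout the article we assume the following.
\begin{itemize}
\item[\bf(A0)] $\mu$ is a distribution on $(0,1]$ with essential supremum $1$.
\item[\bf(A1)] $\E[\Delta Z_n(i)\,|\,\sG_n]=F_iZ_n(i)/(n\bar F_n)$.
\item[\bf(A2)] $\mathrm{Var}(\Delta Z_n(i)\,|\,\sG_n)\le C^{\rm var}\,\E[\Delta Z_n(i)\,|\,\sG_n]$ for a constant $C^{\rm var}$.
\item[\bf(A3)] $\mathrm{Cov}(\Delta Z_n(i),\Delta Z_n(j)\,|\,\sG_n)\le0$ for $i\ne j$.
\end{itemize}
Some results require multiple edges to be rare. With
\[ e_n(k)=\max_{i\le n:\,Z_n(i)\le k}\ n\,\E\big[\Delta Z_n(i)\ind_{\{\Delta Z_n(i)\ge2\}}\,\big|\,\sG_n\big], \]
we then use one of the next two conditions. The first is called (A4'') in~\cite{DO}.
\begin{itemize}
\item[\bf(A4)] For every $k$, almost surely, $e_n(k)\to0$.
\item[\bf(A4$^+$)] For every $k$, almost surely, $e_n(k)=O(n^{-1/2})$.
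\end{itemize}

\begin{example}
In the \emph{Poisson model} the $\Delta Z_n(i)$ are conditionally independent Poisson variables with the means in (A1). In the \emph{fixed outdegree model} $\la$ is an integer and they form a multinomial vector with $\la$ trials. For $\la=1$ this is the Bianconi--Barab\'asi tree. Both models satisfy all the assumptions, with $e_n(k)=O(1/n)$.
\end{example}

The objects of interest are $\bar F_n$ and the random measures
\[ \Gamma_n=\frac1n\sum_{i=1}^nZ_n(i)\,\delta_{F_i},\qquad \Gamma_n^{(k)}=\frac1n\sum_{i=1}^n\ind_{\{Z_n(i)=k\}}\,\delta_{F_i}. \]
We write $\nu(g)=\int g\,d\nu$ and $x!=\int_0^\infty v^xe^{-v}dv$. For $z\ge1$ let $\Lambda(z)=\int\frac f{z-f}\,\mu(df)$ and
\[ \Gamma[z](df)=\frac z{z-f}\,\mu(df),\qquad \Gamma^{(k)}[z](df)=\frac z{kf+z}\prod_{l=1}^{k-1}\frac{lf}{lf+z}\,\mu(df). \]
If $\la<\Lambda(1)$, let $\theta>1$ be the solution of $\Lambda(\theta)=\la$. The main result of~\cite{DO} is that in this case $\bar F_n\to\theta$ and $\Gamma_n\to\Gamma[\theta]$, whereas for $\la\ge\Lambda(1)$ one has $\bar F_n\to1$ and $\Gamma_n\to\Gamma[1]+(\la-\Lambda(1))\delta_1$. If $\mu(\{1\})=0$, then $\Lambda(2)<1$. Hence $\theta<2$ whenever $\la\ge1$, and in particular in every fixed outdegree model.

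For $p\in[0,1]$ let $\Pi_p$ be the measure on $\R\setminus\{0\}$ with $\Pi_p(x,\infty)=px^{-\theta}$ and $\Pi_p(-\infty,-x)=(1-p)x^{-\theta}$ for $x>0$. The centred $\theta$-stable law with this L\'evy measure has characteristic function
\[ \Upsilon_p(s)=\exp\int(e^{\ii sy}-1-\ii sy)\,\Pi_p(dy). \]

\begin{thm}[Stable fluctuations]\label{thm:stable}
Suppose that (A0)--(A4) hold, that $\mu(\{1\})=0$ and that $\Lambda(2)<\la<\Lambda(1)$, so that $1<\theta<2$. There are a sequence $(a_n)$, regularly varying with index $1/\theta$, and a sequence $(p_n)$ in $[0,1]$, both depending only on $\mu$ and $\la$, such that
\[ \zeta_n:=\frac{\la n(\bar F_n-\theta)}{a_n}\qquad\text{satisfies}\qquad \E\,e^{\ii s\zeta_n}-\Upsilon_{p_n}(s)\to0\quad\text{for all }s\in\R. \]
\end{thm}

The two sequences are defined in~\eqref{eq:an}. The same variable $\zeta_n$ governs the other statistics.

\begin{thm}\label{thm:slave}
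Suppose that the assumptions of Theorem~\ref{thm:stable} hold, and let $g$ be bounded and measurable.
\begin{itemize}
\item[(i)] If $g$ vanishes in a neighbourhood of $1$, then
\[ \frac n{a_n}\big(\Gamma_n(g)-\Gamma[\theta](g)\big)=\frac{\zeta_n}\la\,\frac{\Gamma[\theta](g)-\Gamma[1](g)}{\theta-1}+o_\p(1). \]
\item[(ii)] If (A4$^+$) holds, then for every $k\in\N$,
\[ \frac n{a_n}\big(\Gamma^{(k)}_n(g)-\Gamma^{(k)}[\theta](g)\big)=\frac{\zeta_n}\la\,\frac{\Gamma^{(k)}[\theta](g)-\Gamma^{(k)}[1](g)}{\theta-1}+o_\p(1). \]
\end{itemize}
\end{thm}

\begin{remark}
One might have expected the derivative in $z$ at $\theta$ on the right hand sides. Instead the network fluctuates along the line joining its limit to the limit formula of the Bose-Einstein phase. In the language of~\cite{DO}, the stable fixed point $\theta$ of their bootstrap map gives the law of large numbers, and the unstable fixed point $1$ gives the fluctuations.
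\end{remark}

\begin{prop}\label{prop:scale}
In Theorem~\ref{thm:stable} suppose that $\mu(1-x,1]\sim Ax^\alpha$ as $x\downarrow0$, with $A,\alpha>0$. Then, for a constant $C>0$,
\[ a_n\sim C\,\frac{n^{1/\theta}}{(\log n)^{\alpha/\theta}}\times\begin{cases}1&\text{if }\alpha>1,\\ (\log\log n)^{-1}&\text{if }\alpha=1,\\ (\log n)^{\alpha-1}&\text{if }\alpha<1.\end{cases} \]
Moreover $p_n\to1$ if $\alpha\ge1$, while $p_n$ converges to a value in $(0,1)$ if $\alpha<1$.
\end{prop}

Taking $k=1$ and $g=1$ in Theorem~\ref{thm:slave}, we obtain the following for the standard example.

\begin{corollary}
Let $L_n$ be the number of leaves of the Bianconi--Barab\'asi tree with uniform fitness, and let $\theta\approx1.255$ solve $\theta\log\frac\theta{\theta-1}=2$. Then
\[ \frac{(\log n)^{1/\theta}\log\log n}{n^{1/\theta}}\Big(L_n-n\,\theta\log\frac{\theta+1}\theta\Big) \]
converges in distribution to a non-degenerate, spectrally positive $\theta$-stable law.
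\end{corollary}

\begin{remark}
The exponent $1-1/\theta$ of $n/a_n$ is the correction exponent predicted in~\cite[(2.17)]{GL}. For $\theta\ge2$, or if $\mu$ has an atom at $1$, we only prove the almost sure bound in Proposition~\ref{prop:rate}. Fluctuations inside the Bose-Einstein phase are not treated here.
\end{remark}

We turn to the transition. For each $n$ we take a model with parameters $\mu_n,\la_n$ satisfying (A0)--(A3), and observe it at time $n$. We assume:
\begin{itemize}
\item[\bf(C)] $C^{\rm var}$ does not depend on $n$, $(\la_n)$ converges in $(0,\infty)$, and $\mu_n$ converges weakly to a distribution $\mu_\infty$ on $(0,1]$. For some $\alpha>1$ and $A>0$, one has $x^{-\alpha}\mu_n(1-x,1]\to A$ as $x\downarrow0$ and $n\to\infty$ jointly.
\end{itemize}
This allows us to tune the outdegree, or the temperature as in~\cite{BB}. With $\Lambda_n$ defined from $\mu_n$, the distance to the critical point is measured by
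\[ x_n=\frac{\la_n-\Lambda_n(1)}{\Lambda_n(1)-\Lambda_n(1+1/\log n)}. \]
The denominator is the width of the critical window. It has order $(\log n)^{1-\alpha}$ if $\alpha<2$, order $\log\log n/\log n$ if $\alpha=2$, and order $1/\log n$ if $\alpha>2$. Put $\gamma=\min(\alpha-1,1)$ and
\[ E_x(s)=\sum_{j=1}^\infty\frac{(-x)^{j-1}s^{j\gamma-1}}{(j\gamma-1)!},\qquad x\in\R,\ s>0. \]

\begin{thm}[Critical behaviour]\label{thm:crit}
Suppose that (C) holds, and let $y>0$.
\begin{itemize}
\item[(i)] {\bf Critical window.} If $x_n\to x\in\R$, then, in probability,
\[ (\log n)^{\alpha-1}\,\Gamma_n\Big(1-\frac y{\log n},1\Big]\to\alpha A\int_0^yv^{\alpha-1}\int_0^1\frac{E_x(s)}{E_x(1)}\,e^{-v(1-s)}\,ds\,dv. \]
\item[(ii)] {\bf Delayed onset.} If $\alpha>2$ and $x_n/\log\log n$ stays in a compact subset of $(0,\infty)$, then
\[ \frac{\Gamma_n(1-y/\log n,1]}{\la_n-\Lambda_n(1)}=\frac{1+o_\p(1)}{1+C_0\,x_n^2e^{-x_n}(\log n)^{\alpha-2}}\int_0^y\frac{v^{\alpha-1}e^{-v}}{(\alpha-1)!}\,dv, \]
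where $C_0=\frac1{\alpha!\,A}\int\frac f{(1-f)^2}\,\mu_\infty(df)$.
\end{itemize}
\end{thm}

\begin{remark}
For $\alpha<2$ the mass in (i) is comparable to the width of the window, so the condensate builds up gradually. This width agrees with the estimate~\cite[(2.19)]{GL}. For $\alpha>2$ the vertices within $O(1/\log n)$ of the top fitness carry a vanishing part of the excess $\la_n-\Lambda_n(1)$ until
\[ x_n=(\alpha-2)\log\log n+2\log\log\log n+O(1). \]
At this point their share rises from zero to one along a logistic curve.
\end{remark}

\subsubsection*{Outline of the article}

Section~\ref{se:prelim} introduces the intrinsic time and the linear equation. In Section~\ref{se:stable} we prove Theorem~\ref{thm:stable}. We study the effect $\psi_u(f)$ that one unit of impact at fitness $f$ has on the normalisation after intrinsic time $u$. The key step is Proposition~\ref{prop:rv}, which shows that the effect of a uniformly chosen vertex has a regularly varying tail, however irregular $\mu$ is. Theorem~\ref{thm:slave} and Proposition~\ref{prop:scale} are proved in Sections~\ref{se:slave} and~\ref{se:scale}. Section~\ref{se:crit}, on the transition, uses only the first part of Section~\ref{se:prelim}.

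\section{Preliminaries}\label{se:prelim}

The letter $f$ also denotes the identity function on $(0,1]$, and $\|g\|$ is the supremum norm of a function $g$. Constants $C$ may change from line to line. For regular variation and Karamata's theorems we refer to~\cite{BGT}. Put
\[ \nu_n=n\Gamma_n,\qquad h_n=\frac1{n\bar F_n}=\frac\la{\nu_n(f)},\qquad t_n=\sum_{k<n}h_k,\qquad d_n(i)=\Delta Z_n(i)-h_nF_iZ_n(i). \]
We call $t_n$ the \emph{intrinsic time}. For bounded $g$,
\begin{equation}\label{eq:step}
\nu_{n+1}(g)=\nu_n(g)+h_n\nu_n(fg)+\mu(g)+D_n(g),
\end{equation}
where $D_n(g)=\sum_{i\le n}g(F_i)d_n(i)+g(F_{n+1})-\mu(g)$ is a martingale difference by (A1). Let $w_i$ be real and $\sG_n$-measurable. Treating positive and negative $w_i$ separately, we get from (A2) and (A3) that
\begin{equation}\label{eq:var}
\E\Big[\Big(\sum_{i\le n}w_id_n(i)\Big)^2\Big|\sG_n\Big]\le2C^{\rm var}h_n\sum_{i\le n}w_i^2F_iZ_n(i),\quad\text{so}\quad\E[D_n(g)^2|\sG_n]\le C\|g\|^2.
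\end{equation}
Further, $\xi_n(i)=Z_n(i)\prod_{k=i}^{n-1}(1+h_kF_i)^{-1}$ is a martingale in $n\ge i$, and
\begin{equation}\label{eq:xi}
Z_n(i)\le\xi_n(i)\,e^{t_n-t_i},\qquad\E[\xi_n(i)|\sG_i]=1.
\end{equation}

\begin{lemma}\label{le:clock}
Let $z>0$, let $\phi\ge0$ be bounded with $\mu(\phi)>0$, and put $L\phi=f(\phi+\mu(\phi)/\la)$. There is a finite random variable $K$ such that, for all $n$, one has $h_n\le K/n$ and
\[ zt_n\le\log n+K\ \text{ if }L\phi\ge z\phi,\qquad zt_n\ge\log n-K\ \text{ if }L\phi\le z\phi. \]
For a sequence of models as in (C), with $\phi$ fixed and $\inf_n\mu_n(\phi)>0$, the variables $K$ are tight.
\end{lemma}

\begin{proof}
Let $V_n=1+\nu_n(\phi)$. Its increment $\Delta V_n\ge0$ has conditional mean $h_n\nu_n(L\phi)$ and bounded conditional second moment. Also $V_n\ge1+\sum_{i\le n}\phi(F_i)$ and $\la/h_n\ge\sum_{i\le n}F_i$. By the H\'ajek--R\'enyi inequality, the bounds $n/M\le V_n\le Mn$ and $h_n\le M/n$ hold for all $n$ with probability tending to one as $M\to\infty$. Now
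\[ \log\frac{V_n}{V_1}=\sum_{k<n}h_k\frac{\nu_k(L\phi)}{V_k}+\sum_{k<n}\frac{D_k(\phi)}{V_k}+O\Big(\sum_{k<n}\frac{(\Delta V_k)^2}{V_k^2}\Big). \]
Stop the sums before the first $k$ with $V_k<k/M$. Then the second sum is an $L^2$-bounded martingale and the third has bounded mean. Since $\nu_k(\phi)/V_k=1-O(M/k)$, the claim follows. All these estimates are uniform under (C).
\end{proof}

From here until the end of Section~\ref{se:scale} we assume $\la<\Lambda(1)$. The function $\phi=f/(\theta-f)$ satisfies $L\phi=\theta\phi$, so that
\begin{equation}\label{eq:clock}
t_n=\theta^{-1}\log n+O(1)\quad\text{almost surely.}
\end{equation}
Write $\Gamma=\Gamma[\theta]$ and define
\[ X_n=\nu_n-n\Gamma,\qquad\pi(df)=\frac f{\la\theta}\,\Gamma(df),\qquad Hg=f\,(g-\pi(g)). \]
Then $\pi$ is a probability measure and $X_n(f)=\la n(\bar F_n-\theta)$.

\begin{lemma}\label{le:linear}
The operator $H$ is self-adjoint on $L^2(\Gamma)$, with $0\le H\le1$. For bounded $g$ one has $\Gamma(Hg)=0$, $\|H^jg\|\le C(j+1)\|g\|$ for all $j\ge0$, and
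\begin{equation}\label{eq:linear}
X_{n+1}(g)=X_n(g+h_nHg)+D_n(g).
\end{equation}
\end{lemma}

\begin{proof}
We have $\Gamma(g_1Hg_2)=\la\theta\,\mathrm{Cov}_\pi(g_1,g_2)$ and $\la\theta\,\pi(g^2)\le\Gamma(g^2)$. This proves the first sentence and $\Gamma(Hg)=0$. It follows that $|\pi(H^jg)|\le C\|g\|$ for all $j$, so $\|H^{j+1}g\|\le\|H^jg\|+C\|g\|$. Finally, $\Gamma(g)-\mu(g)=\la\pi(g)=h_n\nu_n(f)\pi(g)$. By~\eqref{eq:step} the drift of $X_n(g)$ is therefore $h_n\nu_n(Hg)=h_nX_n(Hg)$.
\end{proof}

To deal with the random step size in~\eqref{eq:linear} we follow $g,Hg,H^2g,\dots$ simultaneously. Let $S$ be the left shift on $\ell^2$.

\begin{lemma}\label{le:rec}
Let $b>\theta/2$ and let $(\bx_n)$ be an adapted $\ell^2$-valued process with $\bx_{n+1}=Q_n\bx_n+\bv_n+\bm_n$. Suppose that the bounded operator $Q_n$ and the vector $\bv_n$ are $\sG_n$-measurable, that $\|Q_n\|\le1+bh_n$ eventually, and that $\E[\bm_n|\sG_n]=0$ and $\E[\|\bm_n\|^2|\sG_n]\le C$. Then, almost surely,
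\[ \|\bx_n\|=O\Big(n^{b/\theta}\Big(1+\sum_{k<n}k^{-b/\theta}\|\bv_k\|\Big)\Big). \]
\end{lemma}

\begin{proof}
By~\eqref{eq:clock}, $q_n=\prod_{k<n}\max(\|Q_k\|,1+bh_k)$ is of exact order $n^{b/\theta}$. By linearity it suffices to treat the cases $\bm\equiv0$ and $\bv\equiv0$. The first follows from the triangle inequality. In the second,
\[ \E\big[\|\bx_{n+1}\|^2q_{n+1}^{-2}\,\big|\,\sG_n\big]\le\|\bx_n\|^2q_n^{-2}+Cq_{n+1}^{-2}. \]
As $\sum q_n^{-2}<\infty$, the non-negative almost supermartingale $\|\bx_n\|^2q_n^{-2}$ converges, see~\cite{RoSi}.
\end{proof}

\begin{prop}\label{prop:rate}
For bounded $g$ and $b>\max(1,\theta/2)$ one has $X_n(g)=O(n^{b/\theta})$ almost surely.
\end{prop}

\begin{proof}
Apply Lemma~\ref{le:rec} to $\bx_n=(b^{-j}X_n(H^jg))_{j\ge0}$, with $Q_n=1+bh_nS$ and $\bv_n=0$.
\end{proof}

With $g=f$ and $b<\theta$ we see that $\theta nh_n\to1$ at a polynomial rate. Hence the events
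\[ \Omega_K=\Big\{\sup_kkh_k\le K,\ \sum_k\Big|h_k-\frac1{\theta k}\Big|\le K\Big\} \]
have probability tending to one as $K\to\infty$.

\section{Proof of Theorem~\ref{thm:stable}}\label{se:stable}

We now assume $\mu(\{1\})=0$ and $1<\theta<2$. For $u\ge0$ let $\psi_u=e^{uH}f$ and $c(u)=\pi(\psi_u)$. Then $\partial_u\psi_u(f)=f(\psi_u(f)-c(u))$, so that for all $u,v\ge0$,
\begin{equation}\label{eq:duhamel}
e^{-fu}\psi_u(f)=e^{-fv}\psi_v(f)-f\int_v^ue^{-fs}c(s)\,ds,\qquad\psi_0(f)=f.
\end{equation}

\begin{lemma}\label{le:psi}
For $b,\beta\in(0,1)$ and $\eta,R>0$ there is a constant $C$ such that the following hold.
\begin{itemize}
\item[(a)] One has $c>0$ and $c'/c\uparrow1$. For $j\ge0$, $0\le\pi(H^j\psi_u)\le c(u)$ and $|H^j\psi_u|\le|\psi_u|+jc(u)$.
\item[(b)] $|\psi_u(f)|\le Cc(u)$ for $f\le b$, and $\psi_u(f)/c(u)\to-f/(1-f)$ as $u\to\infty$ for every $f<1$.
\item[(c)] For $v\le u$, $\ c(v)\le Ce^{-\beta(u-v)}c(u)$ and $|\psi_v|\le Ce^{-\beta(u-v)}(|\psi_u|+c(u))$.
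\item[(d)] For $|u-v|\le R$, $\ |\psi_v-e^{v-u}\psi_u|\le\eta|\psi_u|+Cc(u)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Since $\la\theta c(u)=\Gamma(fe^{uH}f)$, the spectral theorem gives $c(u)=\int e^{ux}\sigma(dx)$ for a non-zero measure $\sigma$ on $[0,1]$. Hence $\pi(H^j\psi_u)=c^{(j)}(u)\in[0,c(u)]$, and the bound on $H^j\psi_u$ follows by induction. The ratio $c'/c$ increases to $x^*=\max\mathrm{supp}\,\sigma$.

Suppose that $x^*<1$. We have $\Gamma(\psi_u^2)=\la\theta c(2u)\le Ce^{2x^*u}$. For $f>x^*$, \eqref{eq:duhamel} shows that $e^{-x^*u}|\psi_u(f)|\to\infty$ unless $\int_0^\infty e^{-fs}c(s)ds=1$, which holds for at most one $f$. By Fatou's lemma, the restriction of $\mu$ to $(x^*,1]$ is carried by one point. This contradicts (A0) and $\mu(\{1\})=0$.

(b) The first bound in (c) follows from (a), and so does $c(u-s)/c(u)\to e^{-s}$. By~\eqref{eq:duhamel},
\[ \frac{\psi_u(f)}{c(u)}=\frac{fe^{fu}}{c(u)}-f\int_0^ue^{fs}\frac{c(u-s)}{c(u)}\,ds. \]
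Now use the first bound in (c) with $\beta>b$, and dominated convergence.

(c), (d) Choose $b\in(\beta,1)$ so close to $1$ that $|e^{fs}-e^s|\le\eta$ for $f>b$ and $|s|\le R$. For $f\le b$ both claims follow from (b). For $f>b$ they follow from
\[ \psi_v(f)=e^{f(v-u)}\psi_u(f)+f\int_v^ue^{f(v-s)}c(s)\,ds \]
and the bounds on $c$.
\end{proof}

Let $F$ have law $\mu$ and let $U$ be an independent exponential variable with rate $\theta$. They represent the fitness and the intrinsic age of a uniformly chosen vertex. Put
\[ Y=\psi_U(F),\qquad G_\pm(x)=\p(\pm Y>x),\qquad G=G_++G_-. \]

\begin{prop}\label{prop:rv}
One has $e^{\theta u}G(c(u))\to\infty$ as $u\to\infty$. For every $r>0$,
\[ G_\pm(e^rx)=e^{-\theta r}G_\pm(x)+o(G(x))\quad\text{as }x\to\infty. \]
In particular, $G$ is regularly varying with index $-\theta$.
\end{prop}

\begin{proof}
Let $\chi_u=\psi_u^+/c(u)$. Then $\pi(\chi_u)\ge1$ by the definition of $c$, whereas $\mu(\chi_u>0)\to0$ by Lemma~\ref{le:psi}(b). Since $d\pi/d\mu$ is bounded, H\"older's inequality gives $\mu(\chi_u^\theta)\to\infty$.

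Let $u$ be so large that $c(u)\ge1$. Then $\chi_u\le e^u$ by~\eqref{eq:duhamel}. If $\chi_u(f)>1$, then~\eqref{eq:duhamel} also gives
\[ \psi_v(f)\ge e^{v-u}\psi_u(f)>c(u)\quad\text{for }u-\log\chi_u(f)<v\le u. \]
The probability that $U$ lies in this interval is $e^{-\theta u}(\chi_u(f)^\theta-1)$. Hence $e^{\theta u}G(c(u))\ge\mu(\chi_u^\theta)-1$, which proves the first claim. As $c(u-s)/c(u)\to e^{-s}$, we deduce that
\begin{equation}\label{eq:negl}
\p(c(U)>\eta'x)=o(G(x))\quad\text{for every }\eta'>0.
\end{equation}
For large $x$, the lack of memory of $U$ gives $G_\pm(e^rx)=e^{-\theta r}\,\p(\pm\psi_{U+r}(F)>e^rx)$. By Lemma~\ref{le:psi}(d), for every $\eta>0$ there is thus an $\eta'>0$ with
\[ G_\pm(e^\eta x)-\p(c(U)>\eta'x)\le e^{\theta r}G_\pm(e^rx)\le G_\pm(e^{-\eta}x)+\p(c(U)>\eta'x). \]
Apply the lower bound with $(e^{-\eta}x,r+\eta)$ and the upper bound with $(e^\eta x,r-\eta)$ in place of $(x,r)$. Then use~\eqref{eq:negl} and let $\eta\downarrow0$.
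\end{proof}

We can now define the sequences in Theorem~\ref{thm:stable}. Choose $a_n$ and $p_n$ with
\begin{equation}\label{eq:an}
\theta!\;nG(a_n)\to1,\qquad p_n=G_+(a_n)/G(a_n).
\end{equation}
Then $(a_n)$ is regularly varying with index $1/\theta$. Fix $\beta\in(\theta/2,1)$. Suppressing $n$ in the notation, put $u_s=\theta^{-1}\log(n/s)$ for $0<s\le n$, and $y_i=\psi_{u_i}(F_i)/a_n$ for $1\le i\le n$. Proposition~\ref{prop:rv} gives $nG(c(u_1))\to\infty$. Together with Lemma~\ref{le:psi}(c) and $2\beta>\theta$, this yields
\begin{equation}\label{eq:csmall}
c(u_1)=o(a_n),\qquad\sum_{i\le n}c(u_i)^2\le Cc(u_1)^2=o(a_n^2).
\end{equation}

\begin{lemma}\label{le:array}
Let $\delta>0$. As $n\to\infty$, the following hold.
\begin{itemize}
\item[(a)] There are numbers $b_n\to1$ such that $|y_i|>\delta$ implies $F_i>b_n$. In particular, $\max_i\p(|y_i|>\delta)\to0$.
\item[(b)] $\sum_i\p(\pm y_i>\delta)=nG_\pm(\delta a_n)+o(1)$.
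\item[(c)] $\limsup\sum_i\E\min(y_i^2,\delta|y_i|)\le C\delta^{2-\theta}$, with $C$ independent of $\delta$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) follows from Lemma~\ref{le:psi}(b) and~\eqref{eq:csmall}. For the other parts we use that
\[ n\,\p(Y\in\cdot\,)=\int_0^n\p(\psi_{u_s}(F)\in\cdot\,)\,ds. \]
Given $\eta>0$, Lemma~\ref{le:psi}(d) and~\eqref{eq:csmall} provide an $I$ such that $|\psi_{u_s}-\psi_{u_i}|\le\eta|\psi_{u_i}|+o(a_n)$, uniformly in $i>I$ and $s\in(i-1,i]$. The ranges $i\le I$ and $s\le I$ contribute $o(1)$ to the two sides of (b), by Lemma~\ref{le:psi}(b) and dominated convergence. Since $G$ is regularly varying, (b) follows on letting $\eta\downarrow0$.

For $s\in[i-\frac12,i]$, Lemma~\ref{le:psi}(c) gives $|\psi_{u_i}|\le C(|\psi_{u_s}|+c(u_i))$. By~\eqref{eq:csmall}, the sum in (c) is therefore at most $Cn\,\E\min(Y^2/a_n^2,\delta|Y|/a_n)+o(1)$. Karamata's theorem completes the proof.
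\end{proof}

The next lemma controls the noise that comes from the edges.

\begin{lemma}\label{le:mart}
Let $R\ge1$, and let $w_{i,k}$ and $W_i$ be bounded functions of $F_i$ with $|w_{i,k}|\le W_i(i/k)^{\beta/\theta}$ for $i\le k<n$. Then
\[ \E\Big[\max_{m\le n}\Big|\sum_{k<m}\sum_{i\le k/R}w_{i,k}d_k(i)\Big|;\,\Omega_K\Big]\le C_KR^{-\frac{2\beta-1}{2\theta}}\min\Big\{\Big(\sum_i\E W_i^2\Big)^{1/2},\ \sum_i\E W_i\Big\}. \]
\end{lemma}

\begin{proof}
Stop the martingale before the first $k$ for which $h_1,\dots,h_k$ violate one of the bounds defining $\Omega_K$. Until then, \eqref{eq:xi} gives $h_kZ_k(i)\le C_Kk^{-1}(k/i)^{1/\theta}\xi_k(i)$. By~\eqref{eq:var}, the stopped martingale has variance at most
\[ C_K\sum_i\E W_i^2\sum_{k\ge Ri}\frac1k\Big(\frac ik\Big)^{(2\beta-1)/\theta}\le C_KR^{-(2\beta-1)/\theta}\sum_i\E W_i^2. \]
Doob's inequality gives the first bound. For the second, apply this argument to each $i$ separately, conditionally on $\sG_i$, and sum over $i$.
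\end{proof}

\begin{lemma}\label{le:repr}
As $n\to\infty$,
\begin{equation}\label{eq:repr}
\zeta_n=\sum_{i\le n}(y_i-\E y_i)+\sum_{i<n}\sum_{k=i}^{n-1}\frac{\psi_{u_{k+1}}(F_i)}{a_n}\,d_k(i)+o_\p(1).
\end{equation}
Moreover, for every $K$,
\begin{equation}\label{eq:eigen}
\E\big[|X_n(f-Hf)|;\,\Omega_K\big]=o(a_n).
\end{equation}
\end{lemma}

\begin{proof}
Let $\varphi$ be a bounded function such that $\varphi_u=e^{uH}\varphi$ satisfies
\begin{equation}\label{eq:env}
|H^j\varphi_u|\le(j+1)\big(\kappa_1|\psi_u|+\kappa_2c(u)\big)\quad\text{for all }j,u\ge0.
\end{equation}
For $k\le n$ put $\bx_k=(2^{-j}X_k(H^j\varphi_{u_k}))_{j\ge0}$. By~\eqref{eq:linear}, $\bx_{k+1}=\bx_k+T_k\bx_k+\bm_k$, where
\[ T_k=(1+2h_kS)e^{-2(u_k-u_{k+1})S}-1,\qquad\bm_k=\big(2^{-j}D_k(H^j\varphi_{u_{k+1}})\big)_{j\ge0}. \]
The operator $T_k$ does not depend on $n$, and $\|T_k\|\le C(|h_k-1/(\theta k)|+k^{-2})$. On $\Omega_K$, Gronwall's inequality therefore gives
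\[ \max_{k\le n}\|\bx_k\|\le C_K\max_{k\le n}\Big\|\bx_1+\sum_{l<k}\bm_l\Big\|. \]
We bound the norm on the right by the sum of the moduli of the coordinates. After multiplication by $2^j/a_n$, the $j$th coordinate of $\sum_l\bm_l$ has two parts. The edge part is of the form in Lemma~\ref{le:mart}, with $R=1$ and, by Lemma~\ref{le:psi}(c),
\[ W_i=C(j+1)\big(\kappa_1|y_i|+(\kappa_1+\kappa_2)c(u_i)/a_n\big). \]
The other part is the centred sum of the independent variables $H^j\varphi_{u_i}(F_i)/a_n$, which are bounded by $W_i$ in modulus. For both parts use the $L^2$ bound for the terms with $|y_i|\le1$ and the $L^1$ bound for the remaining terms. By Lemma~\ref{le:array}(c) and~\eqref{eq:csmall}, the expected maximum on $\Omega_K$ is at most $C_K(j+1)(\kappa_1+o(1))$. The coordinates of $\bx_1$ obey the same bound, because $\Gamma(H^j\varphi_u)=\Gamma(\varphi)\ind_{\{j=0\}}$. Hence
\begin{equation}\label{eq:max}
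\limsup_{n\to\infty}\frac1{a_n}\E\Big[\max_{k\le n}\|\bx_k\|;\,\Omega_K\Big]\le C_K\kappa_1,
\end{equation}
where $C_K$ does not depend on $\kappa_1$ or $\kappa_2$.

For $\varphi=f-Hf$ we have $H^j\varphi_u=(1-f)H^j\psi_u+f\pi(H^j\psi_u)$. By Lemma~\ref{le:psi}(a),(b), condition~\eqref{eq:env} holds with arbitrarily small $\kappa_1$. This proves~\eqref{eq:eigen}.

For $\varphi=f$, \eqref{eq:env} holds with $\kappa_1=\kappa_2=1$, so $\max_k\|\bx_k\|/a_n$ is tight by~\eqref{eq:max}. For fixed $k$ we have $\|\bx_k\|/a_n\to0$ almost surely, by Lemma~\ref{le:psi}(a),(b) and~\eqref{eq:csmall}. Since $\sum_k\|T_k\|<\infty$, it follows that $\bx_n=\sum_{k<n}\bm_k+o_\p(a_n)$. The coordinate $j=0$ of this identity is~\eqref{eq:repr} without the term $y_1-\E y_1$. That term tends to zero in probability by Lemma~\ref{le:array}(a),(c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
It suffices to show that $\E e^{\ii s\zeta_n}\to\Upsilon_p(s)$ along any subsequence on which $p_n\to p$. Fix $\delta>0$ and an integer $R\ge2$. We call $i$ a \emph{hub} if $|y_i|>\delta$. By Proposition~\ref{prop:rv} and Lemma~\ref{le:array}, the values $y_i$ of the hubs converge in law to a Poisson process on $\{|y|>\delta\}$ with intensity $\Pi_p/\theta!$, and
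\[ \sum_i\E[y_i;|y_i|>\delta]\to\frac1{\theta!}\int_{|y|>\delta}y\,\Pi_p(dy). \]
The smallest index of a hub tends to infinity in probability. For large $n$ all hubs satisfy $i\le n/R$, because $\psi_u$ is bounded for bounded $u$.

\emph{Truncation.} By Lemmas~\ref{le:array}(c) and~\ref{le:mart}, the centred contribution of the non-hubs to~\eqref{eq:repr} has $L^1$ norm at most $C_K\delta^{1-\theta/2}+o(1)$ on $\Omega_K$. Likewise, the terms in which $i$ is a hub and $k\ge Ri$ have total $L^1$ norm at most $C_{K,\delta}R^{-(2\beta-1)/(2\theta)}$ on $\Omega_K$, for large $n$.

\emph{Coupling.} Call a hub $i$ \emph{active} at time $k$ if $i\le k<Ri$. We construct processes $(\tilde Z_k(i))_{i\le k\le Ri}$, started at $1$, such that in step $k$ each active $\tilde Z_k(i)$ increases by one with probability $\tilde Z_k(i)/(\theta k)$, independently given the past. As long as $Z$ and $\tilde Z$ have agreed, we use a maximal coupling of the conditional laws of the two vectors of increments. Afterwards $\tilde Z$ is run independently. As $F_{k+1}$ is independent of step $k$, the processes $\tilde Z(i)$ are independent Markov chains given all the fitnesses.

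Suppose that at time $k$ there are at most $M$ active hubs, all with $Z_k(i)=\tilde Z_k(i)\le M$. By (A3), two given hubs both receive an edge with conditional probability at most $M^2h_k^2$. So the conditional probability that the coupling fails in step $k$ is at most
\[ C_M\Big(\frac{e_k(M)}k+\max_{i\text{ active}}\Big|h_kF_i-\frac1{\theta k}\Big|+h_k^2+\frac1{k^2}\Big). \]
By (A4), Proposition~\ref{prop:rate} and Lemma~\ref{le:array}(a), this is $o_\p(1)/k$, uniformly over the times at which a hub is active. The sum of $1/k$ over these times is tight. So are the number of hubs and the largest of the $\tilde Z_{Ri}(i)$. Hence the conditional probabilities of a first failure have a sum that tends to zero in probability, and the coupling succeeds with high probability.

\emph{Identification of the limit.} For an active hub, Lemma~\ref{le:psi}(d) and~\eqref{eq:csmall} give $\psi_{u_{k+1}}(F_i)/a_n=y_i(i/(k+1))^{1/\theta}(1+o(1))$. Also $h_kF_i=(1+o_\p(1))/(\theta k)$. Both estimates are uniform, so summation by parts yields
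\[ \sum_{i\text{ hub}}\Big(y_i+\sum_{k=i}^{Ri-1}\frac{\psi_{u_{k+1}}(F_i)}{a_n}d_k(i)\Big)=\sum_{i\text{ hub}}y_i\,R^{-1/\theta}\tilde Z_{Ri}(i)+o_\p(1). \]
As $i\to\infty$, $\tilde Z_{Ri}(i)$ converges in law to a Yule process at time $\theta^{-1}\log R$, which is geometric with mean $R^{1/\theta}$. Divided by its mean, this converges to a standard exponential variable $\xi$ as $R\to\infty$. Letting first $n\to\infty$ and then $R\to\infty$, the characteristic function of the centred contribution of the hubs therefore tends to
\[ \exp\Big(\frac1{\theta!}\int_{|y|>\delta}\E\big[e^{\ii s\xi y}-1-\ii s\xi y\big]\,\Pi_p(dy)\Big). \]
As $\delta\downarrow0$ this converges to $\Upsilon_p(s)$, by scaling and because $\E\xi^\theta=\theta!$. For fixed $K$ the truncation errors vanish in these limits. Since $\p(\Omega_K)\to1$, the proof is complete.
\end{proof}

\section{Proof of Theorem~\ref{thm:slave}}\label{se:slave}

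We prove both parts at once, using the measures $N_n=\sum_{i\le n}\delta_{(Z_n(i),F_i)}$ and $P_z=\sum_k\delta_k\otimes\Gamma^{(k)}[z]$ and the operator
\[ B\varphi(k,f)=kf\big(\varphi(k+1,f)-\varphi(k,f)\big). \]

\begin{proof}[Proof of Theorem~\ref{thm:slave}]
For (i), take the space of functions $\varphi(k,f)=kg(f)$ with $g=0$ on a fixed interval $(b_0,1]$. Give it the norm $\|g\|$ and put $k_0=0$. Here $P_z(\varphi)=\Gamma[z](g)$. For (ii), take the space of bounded functions that vanish for $k>k_0$, with the supremum norm, and put $b_0=0$. In both cases $B$ preserves the space and $\|B+k_0\|\le k_0+b_0$. Moreover, the increments of $N_n(\varphi)$ have conditional second moment at most $C\|\varphi\|^2$, and
\[ \E[\Delta N_n(\varphi)|\sG_n]=h_nN_n(B\varphi)+\mu(\varphi(1,\cdot))+O(\|\varphi\|n^{-1/2}). \]
Indeed, the error is zero in case (i) and at most $4\|\varphi\|e_n(k_0)$ in case (ii).

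From the definition of $\Gamma^{(k)}[z]$ one checks that $P_z(\varphi)=\mu(\varphi(1,\cdot))+P_z(B\varphi)/z$. Hence $P'=(P_\theta-P_1)/(\theta-1)$ satisfies $P'(\varphi)-P'(B\varphi)=-P_\theta(B\varphi)/\theta$. Let
\[ R_n=N_n-nP_\theta-\la^{-1}X_n(f)\,P'. \]
The last two identities, together with $1/h_n=n\theta+X_n(f)/\la$ and~\eqref{eq:linear}, give
\[ \E[\Delta R_n(\varphi)|\sG_n]=h_nR_n(B\varphi)+\la^{-1}h_nX_n(f-Hf)\,P'(\varphi)+O(\|\varphi\|n^{-1/2}). \]
Choose $b$ with $\max(b_0,\theta/2)<b<1$. We apply Lemma~\ref{le:rec} to
\[ \bx_n=\big((k_0+b)^{-j}R_n((B+k_0)^j\varphi)\big)_{j\ge0},\qquad Q_n=1-k_0h_n+(k_0+b)h_nS, \]
noting that $\|Q_n\|\le1+bh_n$ as soon as $k_0h_n\le1$. Since $\sum_kk^{-b/\theta-1/2}<\infty$, we obtain
\[ |R_n(\varphi)|=O\Big(n^{b/\theta}\Big(1+\sum_{k<n}k^{-1-b/\theta}|X_k(f-Hf)|\Big)\Big)\quad\text{almost surely.} \]
The sequence $(a_n)$ has index $1/\theta>b/\theta$. By~\eqref{eq:eigen} and Karamata's theorem we conclude that $R_n(\varphi)=o_\p(a_n)$, which is the assertion.
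\end{proof}

\section{Proof of Proposition~\ref{prop:scale}}\label{se:scale}

In view of~\eqref{eq:an}, we have to find the asymptotics of $G_\pm$.

\begin{proof}[Proof of Proposition~\ref{prop:scale}]
Let $q(u)=e^{-u}c(u)$, which is decreasing, and let $w(u)=1-\int_0^uq$. We write $\psi_u$ by means of~\eqref{eq:duhamel} with $v=0$ and integrate against $\pi$. This gives $q(u)\le\pi(e^{-(1-f)u})\le Cu^{-\alpha}$ and, on taking Laplace transforms,
\[ s\int_0^\infty e^{-su}w(u)\,du=1\Big/\pi\Big(\frac{1+s}{1+s-f}\Big),\qquad s>0. \]
In particular, the decreasing function $w$ is positive. As $s\downarrow0$, the denominator is asymptotic to a positive multiple of $1$, $\log(1/s)$ or $s^{\alpha-1}$, according as $\alpha>1$, $\alpha=1$ or $\alpha<1$. By Karamata's Tauberian theorem and the monotone density theorem, $w(u)$ is asymptotic to a positive multiple of $1$, $1/\log u$ or $u^{\alpha-1}$ respectively. Furthermore $uq(u)/w(u)\to1-\bar\alpha$, where $\bar\alpha=\min(\alpha,1)$. By~\eqref{eq:duhamel},
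\[ e^{-u}\psi_u(1-x)=(1-x)e^{-xu}\Big(w(u)-\int_0^u(e^{xv}-1)q(v)\,dv\Big). \]
We draw three conclusions. First, $|\psi_u|\le e^u$, because $\int_0^\infty q\le1$. Second, locally uniformly in $y\ge0$,
\[ \frac{\psi_u(1-y/u)}{e^uw(u)}\to\Phi(y):=e^{-y}\Big(1-(1-\bar\alpha)\int_0^1(e^{yv}-1)v^{\bar\alpha-2}\,dv\Big). \]
Third, splitting the integral at $u/2$ and using $\int_0^uvq(v)dv\le Cuw(u)$,
\begin{equation}\label{eq:dom}
e^{-u}|\psi_u(1-x)|\le Cw(u)e^{-xu/4}+q(u/2)/x.
\end{equation}
Let $\ell\to\infty$. The event $|Y|>e^\ell$ requires $U>\ell$. The event $U>\ell+\sqrt\ell$ has probability $e^{-\theta\ell-\theta\sqrt\ell}$, which is negligible in what follows. Hence, uniformly for $y\le y_0$,
\[ \p\big(\pm\psi_U(1-y/\ell)>e^\ell\big)=e^{-\theta\ell}w(\ell)^\theta\big(\Phi^\pm(y)^\theta+o(1)\big). \]
By~\eqref{eq:dom}, the fitnesses with $1-f>y_0/\ell$ contribute to $e^{\theta\ell}G(e^\ell)$ at most
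\[ C\int_{1-f>y_0/\ell}\Big(w(\ell)^\theta e^{-(1-f)\ell/4}+\frac{q(\ell/2)^\theta}{(1-f)^\theta}\Big)\mu(df). \]
Compared with $w(\ell)^\theta\ell^{-\alpha}$, the first term is small when $y_0$ is large. If $\alpha\le1$, the second term contributes at most $Cw(\ell)^\theta\ell^{-\alpha}y_0^{\alpha-\theta}$. If $\alpha>1$, it contributes at most $C\ell^{-\alpha\theta+\theta-1}=o(\ell^{-\alpha})$. Therefore
\[ G_\pm(e^\ell)=e^{-\theta\ell}w(\ell)^\theta\ell^{-\alpha}\Big(\alpha A\int_0^\infty\Phi^\pm(y)^\theta y^{\alpha-1}dy+o(1)\Big), \]
with finite integrals. This gives $a_n\sim Cn^{1/\theta}(\log n)^{-\alpha/\theta}w(\log n)$ and the convergence of $p_n$. Finally, $\Phi$ is positive if $\alpha\ge1$ and takes both signs if $\alpha<1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:crit}}\label{se:crit}

In this section we drop the index from $\mu_n,\la_n,\Lambda_n$. All estimates are uniform in large $n$. Put $\tau=\log n$, $\eps=1-\Lambda(1)/\la$ and $g_y=\ind_{(1-y/\tau,1]}$. On $[0,\infty)$ define
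\[ k(s)=\la^{-1}\mu(fe^{-(1-f)s}),\qquad r=\sum_{j\ge1}k^{*j},\qquad k_y(s)=\mu(g_ye^{-(1-f)s}),\qquad J=r*k_y. \]
The Laplace transform of $k$ is $\hat k(z)=\Lambda(1+z)/\la$. Thus $\int k=1-\eps$, and $x_n=\eps/\omega$ with $\omega=\hat k(0)-\hat k(1/\tau)$. By (C) we have $k(s)\asymp(1+s)^{-\alpha}$ and
\begin{equation}\label{eq:k}
k(s)\sim\frac{\alpha!\,A}{\la s^\alpha}\quad(s,n\to\infty),\qquad\tau^\alpha k_y(\tau s)\to\alpha A\int_0^yv^{\alpha-1}e^{-vs}dv\quad\text{uniformly on }[0,2].
\end{equation}
The operator $\tilde L\varphi=f\varphi+\la^{-1}\sqrt f\,\mu(\sqrt f\varphi)$ is self-adjoint and non-negative on $L^2(\mu)$. By Duhamel's formula, $\la^{-1}e^{-s}\mu(\sqrt f\,e^{s\tilde L}\sqrt f)$ solves the renewal equation $r=k+k*r$. Hence
\begin{equation}\label{eq:spec}
r(s)=\int e^{-xs}\,\sigma(dx)
\end{equation}
for a measure $\sigma$ on $(-\infty,1]$ of mass $k(0)$. In particular, $r$ is log-convex.

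The next proposition reduces the theorem to deterministic asymptotics.

\begin{prop}\label{prop:mf}
Suppose that $r(3\tau)=O(1)$ and that $\eps=O(\tau^{-\delta})$ for some $\delta>0$. Then
\[ \Gamma_n(g_y)=(1+o_\p(1))\,J(\tau)/r(\tau). \]
\end{prop}

\begin{proof}
Fix $\eta>0$ with $|\eps|+\tau^{(1-\alpha)/2}+\tau^{-1/2}\log\tau=O(\tau^{-3\eta})$.

\emph{Deterministic estimates.} On $[0,3\tau]$ we have $\tau^{-\alpha}/C\le k\le r\le C$. Convexity of $\log r$ then gives $|r'|\le Cr\log\tau/\tau$ on $[\tau/8,2\tau]$. Consequently $r(s)\le C\tau^{-1}\log\tau\int_0^sr$ on $[\tau/4,2\tau]$. On $[0,2\tau]$ we have $J(s)\asymp\tau^{-\alpha}\int_0^sr$ and $|J'|\le C\tau^{-\alpha}r+yJ/\tau$. So
\begin{equation}\label{eq:flat}
|r'|/r+|J'|/J\le C\log\tau/\tau\quad\text{on }[\tau/4,2\tau].
\end{equation}
Since $\int_0^{\sqrt\tau}k=1+O(\tau^{-3\eta})$, it follows that for $s\in[\tau/2,2\tau]$,
\begin{equation}\label{eq:far}
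k(s)+\int_{\sqrt\tau}^sk(v)r(s-v)\,dv=r(s)-\int_0^{\sqrt\tau}k(v)r(s-v)\,dv=O(\tau^{-3\eta}r(s)).
\end{equation}
Also $\int_0^\tau r\ge\sum_{j\le\sqrt\tau}\big(\int_0^{\sqrt\tau}k\big)^j\ge\tau^{3\eta}/C$, so that $J(\tau)\ge\tau^{3\eta-\alpha}/C$.

\emph{A pathwise renewal equation.} Let $m=\lceil\tau^{8\alpha+20}\rceil$. We apply Lemma~\ref{le:clock} with $\phi=\ind_{(z,1]}$ for $z<1$, and with $\phi=f/(z-f)$ for $z>1$. In the second case $L\phi\le z\phi$, because $\Lambda(z)\le\Lambda(1)/z\le\la$ for large $n$. Hence, for every $\rho>0$, with high probability,
\begin{equation}\label{eq:crude}
|t_j-\log j|\le\rho\log\max(j,m)\quad\text{and}\quad jh_j\le\tau^\rho\qquad\text{for all }j.
\end{equation}
For $j\ge m$ put $s_j=t_j-t_m$. For $s\in[s_j,s_{j+1})$ put $N(s)=j$ and $b(s)=e^{-s}/(mh_j)$. We claim that for deterministic $g$ with $0\le g\le1$, with high probability and uniformly in $s\le2\tau$,
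\begin{equation}\label{eq:renewal}
\frac{\nu_{N(s)}(g)}{me^s}=\Gamma_m(ge^{-(1-f)s})+\int_0^sb(v)\,\mu(ge^{-(1-f)(s-v)})\,dv+O(\tau^{-2\alpha-3}).
\end{equation}
To see this, fix $s$ and write $g^v=ge^{f(s-v)}$. If $s_{j+1}\le s$, then~\eqref{eq:step} and $h_j\nu_j(f)=\la$ give
\[ \nu_{j+1}(g^{s_{j+1}})-\nu_j(g^{s_j})=\frac1{h_j}\int_{s_j}^{s_{j+1}}\mu(g^v)\,dv+D_j(g^{s_{j+1}})+O(h_je^{s-s_j}). \]
The error terms sum to $O(e^s)$, and the final incomplete step contributes $O(1)$. It remains to bound $M(s)=\sum_{m\le j<N(s)}D_j(g^{s_{j+1}})$. For an integer $a$ and $s\in[a-1,a]$,
\[ M(s)=\sum_{l\ge0}\frac{(s-a)^l}{l!}\sum_{m\le j<N(s)}\ind_{\{s_{j+1}\le a\}}D_j\big(f^lge^{f(a-s_{j+1})}\big). \]
As $s_{j+1}$ is $\sG_j$-measurable, each inner sum is a value of a martingale that does not depend on $s$. Stop it when the first bound in~\eqref{eq:crude}, with $\rho=1/8$, fails for $t_m$ or $t_{j+1}$. By~\eqref{eq:var} its variance is then at most
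\[ Ce^{2a}\sum_{j\ge m}m^{9/4}j^{-7/4}\le Ce^{2a}m^{3/2}. \]
By Doob's inequality and summation over $l$ and $a$, we get $\sup_{s\le2\tau}|M(s)|/(me^s)=O_\p(\tau m^{-1/4})=O_\p(\tau^{-2\alpha-4})$. This proves~\eqref{eq:renewal}.

Let $p(s)=\la^{-1}\Gamma_m(fe^{-(1-f)s})$. With $g=f$, \eqref{eq:renewal} reads $b=p+k*b+O(\tau^{-2\alpha-3})$. Thus
\begin{equation}\label{eq:b}
b=p+p*r+O(\tau^{-2\alpha-2})\quad\text{on }[0,2\tau].
\end{equation}

\emph{The first $m$ vertices.} By~\eqref{eq:xi} and~\eqref{eq:crude}, with high probability $\Gamma_m$ is dominated by the measure $m^{2\rho}\sum_{i\le m}i^{-1}\xi_m(i)\delta_{F_i}$. For small $\rho$, the mean of this measure is at most $\tau^{\eta/2}\mu$. Apply Markov's inequality to $\Gamma_m(g_y)$, and to the decreasing function $p$ at $0$ and at the powers of two in $[1,2\tau]$. Note also that $p(s)\ge e^{-s}p(0)=e^{-s}/(mh_m)$. We find that, with high probability,
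\begin{equation}\label{eq:init}
\Gamma_m(g_y)\le\tau^{\eta-\alpha},\qquad p\le\tau^\eta k\ \text{ on }[0,2\tau],\qquad w:=\int_0^{\sqrt\tau}p\ \in[\tau^{-\eta},2\tau^\eta].
\end{equation}

\emph{Conclusion.} We work on the events above. Split the convolution in~\eqref{eq:b} at $\sqrt\tau$. By~\eqref{eq:flat}, \eqref{eq:far} and~\eqref{eq:init}, $b\sim wr$ uniformly on $[\tau/2,2\tau]$, and $b\le C\tau^\eta$ on $[0,\tau/2]$. By~\eqref{eq:crude}, $s_n\in[3\tau/4,2\tau]$. Hence
\[ n-m=m\int_0^{s_n}e^sb(s)\,ds\sim me^{s_n}w\,r(s_n). \]
It follows that $s_n=\tau+O(\log\tau)$, and therefore $n\sim me^{s_n}w\,r(\tau)$. On the other hand, \eqref{eq:renewal} with $g=g_y$, together with~\eqref{eq:b} and~\eqref{eq:init}, gives
\[ \frac{\nu_n(g_y)}{me^{s_n}}=(p*J)(s_n)+O(\tau^{\eta-\alpha})\sim wJ(\tau). \]
In the last step we split at $\sqrt\tau$ again. We used~\eqref{eq:flat}, the bounds $\int_{\sqrt\tau}^{2\tau}p=O(\tau^{-2\eta})$ and $J\le CJ(s_n)$ on $[0,s_n]$, and the lower bound on $J(\tau)$. Dividing by $n$ removes the random factor $me^{s_n}w$.
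\end{proof}

For part (ii) we need a two-term asymptotic for $r$. It is an analogue, for renewal densities, of the tail estimate for geometric sums in~\cite{OBG}.

\begin{lemma}\label{le:two}
Under the assumptions of Theorem~\ref{thm:crit}(ii), and with $\kappa=\tau\omega$,
\[ r(\tau)\sim\kappa^{-1}e^{-x_n}+\eps^{-2}k(\tau). \]
\end{lemma}

\begin{proof}
We write $\tilde O$ for bounds up to powers of $\log\tau$, and fix $0<\rho<\min(\alpha-2,1)$. By (C), $\la\kappa\to\int f(1-f)^{-2}d\mu_\infty$, so $\eps\asymp\log\tau/\tau$. As $\eps>0$, the function $r$ is integrable, and the measure $\sigma$ in~\eqref{eq:spec} is carried by $[0,1]$. Off $[-1,0]$ we have $1/(1-\hat k(z))=1+\int(z+x)^{-1}\sigma(dx)$. Therefore
\[ r(\tau)=\frac1{2\pi\ii}\oint\frac{e^{z\tau}}{1-\hat k(z)}\,dz, \]
where the contour runs at distance $1/\tau$ around $[-1,0]$. Let $\mathcal C$ be its part with $\mathrm{Re}\,z\ge-(\log\tau)^2/\tau$. The remaining part contributes $O(\tau e^{-(\log\tau)^2})$, which is negligible.

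Put $\epsilon_0=(\log\tau)^3/\tau$. Write $k=k_1+k_2$, where $k_2$ is the contribution of the fitnesses with $1-f\le\epsilon_0$. Then $k_2=\tilde O(\tau^{-\alpha})$, and $\hat k_2=\tilde O(\tau^{1-\alpha})$ both on the contour and at $0$. The function $\Xi=1-\hat k_1$ is analytic on the disc $|z|\le\epsilon_0/2$, which contains $\mathcal C$. There
\[ |\Xi'(z)-\Xi'(0)|\le C\epsilon_0\int_{1-f>\epsilon_0}(1-f)^{-3}\,\mu(df)=O(\tau^{-\rho}). \]
Moreover $\Xi(0)=\eps+\tilde O(\tau^{1-\alpha})$ and $\Xi(1/\tau)-\Xi(0)=\omega+\tilde O(\tau^{1-\alpha})$. So $\Xi'=\kappa+O(\tau^{-\rho})$ on the disc. Hence $\Xi$ has a real zero $-z_0$ with $z_0\tau=x_n+o(1)$, and $\Xi(z)=\kappa(z+z_0)(1+O(\tau^{-\rho}))$. On $\mathcal C$ we have $|z+z_0|\ge1/\tau$, and so
\[ \frac1{1-\hat k(z)}=\frac1{\Xi(z)}+\frac{\hat k_2(z)}{\kappa^2(z+z_0)^2}+\tilde O(\tau^{3-\alpha-\rho}). \]
The curve $\mathcal C$ has length $\tilde O(1/\tau)$, and $|e^{z\tau}|\le e$ on it. For the first term we close $\mathcal C$ by a vertical segment, and for the second we restore the full contour. Both changes are negligible. We obtain
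\[ r(\tau)=\frac{e^{-z_0\tau}}{\Xi'(-z_0)}+\frac1{\kappa^2}\int_0^\tau se^{-z_0s}k_2(\tau-s)\,ds+\tilde O(\tau^{2-\alpha-\rho}). \]
The first term is asymptotic to $\kappa^{-1}e^{-x_n}$. The last is of smaller order than $\eps^{-2}k(\tau)\asymp\tau^{2-\alpha}(\log\tau)^{-2}$. So is the part $s>\tau/2$ of the integral, because $e^{-z_0\tau/2}$ is bounded by a negative power of $\tau$. For $s\le\tau/2$ we have $k_2(\tau-s)\le Ck(\tau)$, and $k_2(\tau-s)\sim k(\tau)$ if $s=o(\tau)$. The middle term is therefore asymptotic to $k(\tau)/(\kappa z_0)^2\sim\eps^{-2}k(\tau)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
\emph{(i) Critical window.} We have $\hat k(0)-\hat k(z/\tau)=\int(1-e^{-zs/\tau})k(s)ds$. By~\eqref{eq:k}, this is asymptotic to $z^\gamma\omega$ for each $z>0$, and $\omega$ has order $\tau^{1-\alpha}$, $\log\tau/\tau$ or $1/\tau$ according as $\alpha<2$, $\alpha=2$ or $\alpha>2$. Hence, for $z^\gamma>|x|$,
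\[ \int_0^\infty e^{-zs}\,\omega\tau\,r(\tau s)\,ds=\frac{\omega\,\hat k(z/\tau)}{1-\hat k(z/\tau)}\to\frac1{x+z^\gamma}=\int_0^\infty e^{-zs}E_x(s)\,ds. \]
By the continuity theorem for Laplace transforms, $\omega\tau\,r(\tau s)ds\to E_x(s)ds$ vaguely on $[0,\infty)$. The densities are log-convex. They therefore converge locally uniformly on $(0,\infty)$, and the limit, which is not identically zero, is positive there. In particular $r(3\tau)\le C/(\omega\tau)\le C$, so Proposition~\ref{prop:mf} applies. The assertion now follows from~\eqref{eq:k} and
\[ \tau^{\alpha-1}\frac{J(\tau)}{r(\tau)}=\int_0^1\frac{r(\tau s)}{r(\tau)}\,\tau^\alpha k_y(\tau(1-s))\,ds. \]

\emph{(ii) Delayed onset.} Here $r$ is decreasing, so Proposition~\ref{prop:mf} applies again. Since $\eps/\omega\to\infty$, we have $\eps\hat r(z/\tau)\to1$ for all $z\ge0$. Thus $\eps\tau\,r(\tau s)ds$ converges weakly to $\delta_0$, and~\eqref{eq:k} gives
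\[ J(\tau)\sim\frac{k_y(\tau)}\eps\sim\frac{\la k(\tau)}\eps\int_0^y\frac{v^{\alpha-1}e^{-v}}{(\alpha-1)!}\,dv. \]
By Lemma~\ref{le:two}, \eqref{eq:k} and $\eps=\kappa x_n/\tau$,
\[ r(\tau)\sim\eps^{-2}k(\tau)\big(1+C_0x_n^2e^{-x_n}\tau^{\alpha-2}\big). \]
Dividing the last two displays and using $\la\eps=\la-\Lambda(1)$ completes the proof.
\end{proof}

\end{document}
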